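# Tight quantum and classical bounds for noisy Boolean hidden hypermatching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapralov, Musipatla, Tardos, Woodruff and Zhou proved that $p$-noisy Boolean hidden $t$-hypermatching needs $\Omega(n^{1-1/t}p^{-1/t})$ bits of one-way communication. We determine its quantum one-way complexity up to a constant factor for every fixed $t$, with or without shared entanglement. It is
$$\Theta\Big(n^{1-1/r}\,p^{-1/r}\,(\log pn)^{s/r}\Big),\qquad r=\lceil t/2\rceil,\quad s=\lfloor t/2\rfloor .$$
We also determine the classical and quantum complexity of distinguishing any two noise rates. The quantum result is new even without noise. For $t=3$ it gives $\Theta(\sqrt{n\log n})$, where the best lower bound was $\Omega(n^{1/3})$. The same proof determines the quantum complexity of $f$-Boolean Hidden Partition for every $f$ of sign degree at least two, closing the gap left by Bun, Doriguello, Kallaugher and Voronova.

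## 1. Introduction

### The problem

Let $f:\{\pm1\}^t\to\{\pm1\}$ and $p_0,p_1\in[0,1]$. Alice holds $x\in\{\pm1\}^n$. Bob holds a list $M=(e_1,\dots,e_m)$ of disjoint ordered $t$-tuples of distinct indices, called edges. He also holds labels $w_j=f(x_{e_j})\eta_j$. The signs $\eta_j$ are independent, and each is $-1$ with probability $p_b$, for an unknown $b\in\{0,1\}$. After one message from Alice, Bob must output $b$ with probability at least $2/3$, for all $x,M,b$.

Write $R$ and $Q$ for the classical and quantum costs with public coins. Write $Q^*$ for the quantum cost with arbitrary finite-dimensional shared entanglement.

When $f$ is parity and $(p_0,p_1)=(0,p)$, this is *$p$-noisy Boolean hidden hypermatching* [KMTWZ]. When $(p_0,p_1)=(0,1)$, it is *$f$-Boolean Hidden Partition* [DM]. The *sign degree* of $f$ is the least degree of a polynomial $P$ with $fP>0$ everywhere.

### Previous results

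In this summary $m=\Theta(n/t)$.

* **Classical parity.** The noiseless complexity is $\Theta(n^{1-1/t})$ [GKKRW, VY]. The main theorem of [KMTWZ] is the tight bound $\Omega(n^{1-1/t}p^{-1/t})$ for noise rates $(0,p)$.
* **Quantum parity.** Shi, Wu and Yu [SWY] proved a noiseless lower bound of $\Omega(n^{1-2/t})$. Arunachalam and Doriguello [AD] improved its dependence on $m$. If Bob is told which labels were rerandomized, their bound gives $\Omega(n^{1-2/t}p^{-2/t})$ for the noisy problem. The known noiseless upper bound is $O(n^{1-1/\lceil t/2\rceil}\log n)$, attributed in [AD] to Kerenidis and de Wolf.
* **General predicates.** For sign degree $d\ge2$, Bun, Doriguello, Kallaugher and Voronova [BDKV] recently proved $R=\Theta(n^{1-1/d})$ and
$$\Omega(n^{1-2/d})\le Q\le O(n^{1-1/\lceil d/2\rceil}\log n).$$

Thus, even for noiseless parity, the quantum bounds differed polynomially for odd $d\ge3$ and logarithmically for even $d\ge4$.

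### New results

Define
$$N=m\Big(1-\sqrt{p_0p_1}-\sqrt{(1-p_0)(1-p_1)}\Big).$$
For rates $(0,p)$ we have $mp/2\le N\le mp$, and for rates $(0,1)$ we have $N=m$. For an integer $d\ge2$, put
$$r=\lceil d/2\rceil,\qquad s=\lfloor d/2\rfloor,\qquad \Gamma_d(N)=\left(\frac{(\ln N)^s}{N}\right)^{1/r}.$$

**Theorem 1 (noisy hypermatching).** Fix $\alpha<1$. Let $f$ be parity on $t\ge2$ bits, and suppose $mt\le\alpha n$ and $N\ge2$.

(a) For every fixed $t$, both $Q$ and $Q^*$ are $\Theta(n\,\Gamma_t(N))$.

(b) $R=\Theta(nN^{-1/t})$, with constants independent of $t$.

All constants are independent of $m,p_0,p_1$.

**Theorem 2 (all predicates).** Fix $\alpha<1$ and $f$ of sign degree $d\ge2$. For rates $(0,1)$ and $2\le m\le\alpha n/t$, both $Q$ and $Q^*$ are $\Theta(n\,\Gamma_d(m))$.

For $m=\Theta(n)$, the first previously open cases are as follows.

| $d$ | Previous lower bound | Previous upper bound | This paper |
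|---|---|---|---|
| 3 | $n^{1/3}$ | $n^{1/2}\log n$ | $\Theta((n\log n)^{1/2})$ |
| 4 | $n^{1/2}$ | $n^{1/2}\log n$ | $\Theta(n^{1/2}\log n)$ |
| 5 | $n^{3/5}$ | $n^{2/3}\log n$ | $\Theta((n\log n)^{2/3})$ |

The theorem of [KMTWZ] is proved for a *perfect* version of the problem. There $m=n/t$, the inputs $x,M$ are uniform, and the noise is conditioned to flip an even number of labels. We cover this version too.

**Theorem 3.** For the perfect version with fixed $t\ge 2$ and $3t/n\le p\le1/2$, both $Q$ and $Q^*$ are $\Theta(n\,\Gamma_t(pn))$.

Its proof also recovers the classical theorem of [KMTWZ] in its full range, $t\le n/10$ and $t/(2n)<p\le1/2$.

The streaming reductions of [KMTWZ, §4] apply unchanged to quantum memory. So for fixed $t$ and $128t/n\le p\le1/2$, one-pass $(1+p/(14t))$-approximation of MAX-CUT needs $\Omega(n\Gamma_t(pn))$ qubits, even when all components have size at most $4t$.

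### Method

The quantum proof in [BDKV] adds up the trace-norm biases of the edges, which loses against a sum of squares. We interpolate in the noise rate and apply Bessel's inequality to Bob's measurement. This reduces the problem to a *quadratic* inequality for one random edge.

We prove that inequality without matrix hypercontractivity. Instead we decompose the dependence of Alice's state on one bit into three kinds of pieces, in a way that can be iterated over the bits of an edge.

**Notation.** We write $y^S=\prod_{i\in S}y_i$. The norms $\|\cdot\|$ and $\|\cdot\|_2$ are the operator and Frobenius norms, and $\preceq$ is the positive semidefinite (PSD) order. We assume $n$ is sufficiently large.

## 2. Reduction to one edge

A *witness of order $d$* for $f$ is a probability distribution $\mu$ on $\{\pm1\}^t$ such that $\nu=\mu f$ satisfies
$$\sum_y\nu(y)y^S=0\qquad\text{for all }|S|<d .$$
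For parity, take $\mu$ uniform and $d=t$. If $f$ has sign degree $d$, a witness exists by linear programming duality (Gordan's theorem). It need not have full support.

We use the hard distribution of [BDKV], and also their step of conditioning on all other edges. Choose $M$ uniformly, draw the blocks $x_{e_j}$ independently from $\mu$, and draw the remaining bits uniformly. The *advantage* of a protocol is the absolute difference between its acceptance probabilities for $b=0$ and $b=1$. A correct protocol has advantage at least $1/3$. We prove the lower bounds of Theorems 1 and 2 for every fixed positive advantage.

Let $\rho_x$ be Bob's whole state after he receives a $c$-qubit message. Public coins count as part of the shared state. There is a matrix $\Sigma$ with
$$\rho_x\preceq\Sigma\ \text{ for all }x,\qquad \operatorname{tr}\Sigma=4^c. \tag{1}$$
Indeed, Bob's share of the entanglement has a state $\sigma_B$ independent of $x$. Averaging $\rho_x$ over conjugation by the $4^c$ Pauli operators on the message gives $2^{-c}I\otimes\sigma_B$. One term of this average is $4^{-c}\rho_x$, so $\Sigma=2^cI\otimes\sigma_B$ works.

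Put $n'=n-(m-1)t\ge(1-\alpha)n$. A *restriction* is a function on $\{\pm1\}^{n'}$ obtained from $x\mapsto\rho_x$ by fixing $(m-1)t$ coordinates. For a matrix-valued function $\rho$ on a cube and a $t$-tuple $e$ of distinct coordinates, define
$$\rho_e(y)=\mathbb E_x[\rho_x\mid x_e=y],\qquad \rho_e^\mu=\sum_y\mu(y)\rho_e(y),\qquad \rho_e^\nu=\sum_y\nu(y)\rho_e(y),$$
where $x$ is uniform.

**Lemma 4.** Suppose that every restriction and every family of Hermitian matrices $(B_e)$ satisfy
$$\big|\mathbb E_e\operatorname{tr}(B_e\rho_e^\nu)\big|^2\le\Lambda\;\mathbb E_e\operatorname{tr}(B_e^2\rho_e^\mu), \tag{2}$$
where $e$ is uniform. Then the advantage is at most $\pi\sqrt{N\Lambda}$. The same holds if $\rho_e^\mu$ in (2) is replaced by one density matrix $\sigma$ that depends only on the protocol.

*Proof.* Let $0\preceq B(M,w)\preceq I$ be Bob's accepting operator, extended multilinearly to $w\in[-1,1]^m$. Put $f_j=f(x_{e_j})$ and $v=1-2p$. At noise rate $p$, the acceptance probability is
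$$a(v)=\mathbb E_{M,x}\operatorname{tr}\big(\rho_xB(M,vf_1,\dots,vf_m)\big).$$
Let $B_j$ be the $j$th partial derivative of $B(M,\cdot)$ at $(vf_1,\dots,vf_m)$. Then
$$a'(v)=\sum_j\mathbb E\,f_j\operatorname{tr}(\rho_xB_j).$$

Fix $M,x$ and $|v|<1$. The random variables $(w_j-vf_j)/\sqrt{1-v^2}$ are orthonormal. The corresponding coefficients of $B(M,w)$ are $\sqrt{1-v^2}\,B_j$. Bessel's inequality, applied to $B(M,w)u$ for each vector $u$, gives
$$\sum_jB_j^2\preceq\frac{I}{1-v^2}. \tag{3}$$

Now fix $j$, and condition on the other edges and on Alice's bits there. This specifies a restriction, and $e=e_j$ is uniform among its tuples. By multilinearity, $B_j$ now depends only on $e$. Given $e$, the conditional means of $\rho_x$ and $f_j\rho_x$ are $\rho_e^\mu$ and $\rho_e^\nu$. By (2), Cauchy–Schwarz and (3),
$$|a'(v)|\le\sum_j\sqrt{\Lambda\,\mathbb E\operatorname{tr}(B_j^2\rho_x)}\le\sqrt{\frac{m\Lambda}{1-v^2}}.$$
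For the variant, replace $\rho_x$ by $\sigma$ in the middle expression.

Write $p_b=\sin^2\vartheta_b$ with $\vartheta_b\in[0,\pi/2]$. Integration bounds the advantage by $2|\vartheta_0-\vartheta_1|\sqrt{m\Lambda}$. Finally,
$$N=m\big(1-\cos(\vartheta_0-\vartheta_1)\big)\ge 4m(\vartheta_0-\vartheta_1)^2/\pi^2.\qquad\square$$

The lower bounds below use $N$ only through Lemma 4 and the condition $2\le N=O(n)$. They therefore remain valid when $N$ is replaced by any upper bound for it in that range.

## 3. The classical bound and a logarithmic quantum bound

**Lower bound in Theorem 1(b).** By averaging, assume Alice is deterministic. In a restriction, her messages partition the cube into at most $2^c$ nonempty sets. Let $h_i$ be their indicators and $u_i$ their densities. By Cauchy–Schwarz, (2) holds with any $\Lambda$ that is at least
$$\binom{n'}t^{-1}\sum_i\frac1{u_i}\sum_{|S|=t}\widehat h_i(S)^2 .$$
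The Bonami–Beckner inequality [O, Ch. 9] states that $\sum_S\delta^{|S|}\widehat h(S)^2\le(\mathbb E|h|^{1+\delta})^{2/(1+\delta)}$ for $0<\delta\le1$. With concavity, it bounds the sum over $i$ by
$$\delta^{-t}\sum_iu_i^{(1-\delta)/(1+\delta)}\le\delta^{-t}2^{2c\delta/(1+\delta)}.$$
Choose $\delta=t/(c+t)$ or $\delta=1$, and use $\binom{n'}t\ge(n'/t)^t$. We may then take
$$\Lambda=\min\left\{\Big(\frac{4(c+t)}{n'}\Big)^t,\ 2^c\binom{n'}t^{-1}\right\}.$$

For constant advantage, the first term gives $c+t=\Omega(nN^{-1/t})$. This suffices if $c\ge t$. Otherwise $t=\Omega(nN^{-1/t})=\Omega(\sqrt n)$. Since $\binom{n'}t\ge2^{\min(t,n'-t)}\ge2^{(1-\alpha)t}$, the second term gives $c\ge(1-\alpha)t-O(\log n)=\Omega(t)$. $\square$

The next lemma will absorb an additive term in the quantum bound.

**Lemma 5.** For fixed $t\geq d\ge2$, constant advantage requires $\Omega(\log n)$ qubits.

*Proof.* Work on the support of $\Sigma$. By (1), $\rho_x^{1/2}\Sigma^{-1}\rho_x^{1/2}\preceq I$. For any restriction, Parseval's identity gives
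$$\sum_S\|\Sigma^{-1/2}\widehat\rho(S)\|_2^2=\mathbb E_x\operatorname{tr}(\rho_x\Sigma^{-1}\rho_x)\le1.$$
The matrix $\rho_e^\nu$ is a combination, with coefficients in $[-1,1]$, of the $\widehat\rho(S)$ with $S\subseteq e$ and $|S|\ge2$. Hence $\mathbb E_e\|\Sigma^{-1/2}\rho_e^\nu\|_2^2=O(n^{-2})$. Also
$$|\operatorname{tr}(B\rho_e^\nu)|^2\le\operatorname{tr}(B^2\Sigma)\,\|\Sigma^{-1/2}\rho_e^\nu\|_2^2.$$
Lemma 4 therefore applies with $\sigma=4^{-c}\Sigma$ and $\Lambda=O(4^c/n^2)$. The advantage is $O(2^c/\sqrt n)$. $\square$

## 4. The quantum one-edge inequality

**Theorem 6.** For $2\le d\le t$ there are $C_t,\gamma_0>0$ with the following property. Let $\mu$ be a witness of order $d$. Let $(\rho_x)_{x\in\{\pm1\}^{n'}}$ be density matrices satisfying (1), and put $q=\lfloor n'/t\rfloor$. If $0<\gamma\le\gamma_0$ and $\gamma q\ge2c+2t\ln(1/\gamma)$, then (2) holds with
$$\Lambda=C_t\,\frac{\gamma^{r}}{\ln^{s}(1/\gamma)}.$$

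Throughout this section $L=\ln(1/\gamma)$. We choose $\gamma_0$ so that $L\ge4$ and $\gamma^{1/3}\le L^{-t}$. The letter $C$ denotes absolute constants, and $C_t$ denotes constants depending only on $t$.

### 4.1 Decompositions

We use a finite list of *types*. A type $k$ has a kernel $K_k$ on $\{\pm1\}^2$, an amplitude $\beta_k$, and two weights. Let $\mathcal B=\{2^j\sqrt\gamma:j=0,1,2,\dots\}\cap(0,4]$.

| Type $k$ | $K_k(y,z)$ | $\beta_k$ | $W_k(0)$ | $W_k(1)$ |
|---|---|---|---|---|
| coherent | $\mathbf 1[y=z]$ | $1$ | $1$ | $\gamma/L$ |
| rare | $\mathbf 1[y=z]$ | $1$ | $\gamma^{2/3}$ | $\gamma$ |
| signed $(y_0,\beta)$, for $y_0=\pm1$ and $\beta\in\mathcal B$ | $\frac z2\mathbf 1[y=y_0]$ | $\beta$ | $\gamma^{2/3}$ | $\gamma$ |

We have $\sum_k\beta_k^2\le C$. Every kernel satisfies
$$\sum_zK_k(y,z)\text{ is independent of }y,\qquad \sum_z|K_k(y,z)|\le1,\qquad \sum_y|K_k(y,z)|\ge\tfrac12. \tag{4}$$
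For a word $\mathbf k=(k_1,\dots,k_t)$ of types and a set $S\subseteq[t]$, put
$$K_{\mathbf k}(y,z)=\prod_jK_{k_j}(y_j,z_j),\qquad\beta_{\mathbf k}=\prod_j\beta_{k_j},\qquad W_{\mathbf k}(S)=\prod_jW_{k_j}(\mathbf 1[j\in S]).$$

A *decomposition* of a PSD-valued function $y\mapsto\tau_y$ on $\{\pm1\}^t$ is a family of rectangular matrix polynomials $X_{\mathbf k}(z)=\sum_Sz^SX_{\mathbf k,S}$ such that, for every $y$,
$$\sum_{\mathbf k,z}\beta_{\mathbf k}K_{\mathbf k}(y,z)\,X_{\mathbf k}(z)X_{\mathbf k}(z)^*=\tau_y, \tag{D1}$$
$$\sum_{\mathbf k,z}|K_{\mathbf k}(y,z)|\,X_{\mathbf k}(z)X_{\mathbf k}(z)^*\preceq7^t\,\tau_y. \tag{D2}$$
Its *cost* is
$$\sum_{\mathbf k,S}\frac{\beta_{\mathbf k}^2\,\|X_{\mathbf k,S}\|_2^2}{W_{\mathbf k}(S)}.$$
For $t=1$ we write $X_k(z)=X_{k,0}+zX_{k,1}$. Requiring (D2) for each $y$ separately is what lets us handle witnesses without full support.

### 4.2 One bit

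For PSD matrices $\tau_+,\tau_-$, put
$$\tau=\tfrac12(\tau_++\tau_-),\qquad J=\sum_{y=\pm1}\operatorname{tr}\,\tau_y(\ln\tau_y-\ln\tau).$$

**Lemma 7.** The pair $(\tau_+,\tau_-)$ has a decomposition of cost at most $C(\operatorname{tr}\tau+J/\gamma)$.

*Proof.* Work on the support of $\tau$. Put $\psi=\tau^{1/2}$, $\psi_y=\tau_y^{1/2}$, $\delta_y=\psi_y-\psi$ and $\ell=L/4\ge1$. Note that $\ell e^\ell\le C\gamma^{-1/3}$.

**Step 1: two entropy estimates.** We compare eigenbases, as in [NS]. Fix $y$. Let $\lambda_a$ and $\kappa_j$ be the eigenvalues of $\tau$ and $\tau_y$. Let $c_{aj}$ be the squared modulus of the inner product of the corresponding eigenvectors. Put $\phi(\kappa,\lambda)=\kappa\ln(\kappa/\lambda)-\kappa+\lambda\ge0$. The two quantities $\sum_{a,j}c_{aj}\phi(\kappa_j,\lambda_a)$, one for each $y$, add up to $J$.

With $\omega=\ln(\kappa/\lambda)$, we have
$$\phi(\kappa,\lambda)\ge(\sqrt\kappa-\sqrt\lambda)^2,\qquad \phi(\kappa,\lambda)=\kappa(\omega-1+e^{-\omega})\ge\tfrac\kappa3\min(|\omega|,\omega^2). \tag{5}$$
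The first inequality follows from $\ln u\ge1-1/u$ at $u=\sqrt{\kappa/\lambda}$. The second follows from Taylor's theorem for $\omega\le1$ and from convexity for $\omega\ge1$. The first inequality gives
$$\|\delta_y\|_2^2=\sum_{a,j}c_{aj}(\sqrt{\kappa_j}-\sqrt{\lambda_a})^2\le J. \tag{6}$$

Let $\theta$ be a real random variable with density proportional to $(\sin(\ell\theta/4)/\theta)^4$. Then $\mathbb E\theta^2\le C/\ell^2$, and $\mathbb Ee^{i\theta\omega}=0$ whenever $|\omega|\ge\ell$. Define
$$\mathcal E(X)=\mathbb E_\theta\,\tau^{i\theta}X\tau^{-i\theta}.$$
This map contracts both norms and commutes with multiplication by powers of $\tau$. In the eigenbasis of $\tau$, it kills every entry $(a,a')$ with $|\ln(\lambda_a/\lambda_{a'})|\ge\ell$.

Let $\tau_y^{i\theta}$ act as the identity on $\ker\tau_y$. It commutes with $\psi_y$, so
$$[\tau^{i\theta},\psi_y]=(\tau^{i\theta}-\tau_y^{i\theta})\psi_y-\psi_y(\tau^{i\theta}-\tau_y^{i\theta}).$$
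Each term on the right has squared Frobenius norm $\sum c_{aj}\kappa_j|e^{i\theta\omega_{aj}}-1|^2$. Here $\omega_{aj}=\ln(\kappa_j/\lambda_a)$, and terms with $\kappa_j=0$ are omitted. Moreover,
$$\mathbb E|e^{i\theta\omega}-1|^2\le C\min(1,\omega^2/\ell^2)\le\frac C\ell\min(|\omega|,\omega^2).$$
Since $\mathcal E\psi=\psi$, convexity and (5) give
$$\|\delta_y-\mathcal E\delta_y\|_2^2=\|\psi_y-\mathcal E\psi_y\|_2^2\le\mathbb E\big\|[\tau^{i\theta},\psi_y]\big\|_2^2\le CJ/\ell. \tag{7}$$

**Step 2: an exact splitting.** Put
$$A_y=\psi^{-1}\mathcal E\delta_y=\mathcal E(\psi^{-1}\psi_y-I).$$
Since $\tau_y\preceq2\tau$, we have $\|\psi^{-1}\psi_y\|\le\sqrt2$. Passing from $\mathcal E\delta_y$ to $A_y\psi$ multiplies entry $(a,a')$ by $\sqrt{\lambda_{a'}/\lambda_a}$, which is at most $e^{\ell/2}$ on the nonzero entries. Together with (6), this gives
$$\|A_y\|\le3,\qquad\|\psi A_y\|_2^2\le J,\qquad\|A_y\psi\|_2^2\le e^\ell J. \tag{8}$$
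Let $V$ be the spectral projection of $\sum_yA_y^*A_y$ for the interval $[0,1/\ell]$. Then $I-V\preceq\ell\sum_yA_y^*A_y$, and so
$$\|A_yV\|^2\le1/\ell,\qquad\|\psi(I-V)\|_2^2\le2\ell e^\ell J. \tag{9}$$
Define
$$F_y=\psi_y(I-A_y)V,\qquad G_y=\psi_y(I-V),\qquad D_y=A_yV-\tfrac12A_yVA_y^*.$$
Expanding shows that $(I-A_y)V(I-A_y)^*+(I-V)+D_y+D_y^*=I$. Hence
$$\tau_y=F_yF_y^*+G_yG_y^*+\psi_y(D_y+D_y^*)\psi_y. \tag{10}$$
We assign the three terms to the three kinds of types.

**Step 3: the coherent type.** Take $X_k(z)=F_z$. By (9), $F_yF_y^*\preceq4\tau_y$, so $\|X_{k,0}\|_2^2\le4\operatorname{tr}\tau$. Also
$$F_y=\psi V+(\delta_y-\mathcal E\delta_y)V-\delta_yA_yV.$$
The first term does not depend on $y$. So (6), (7) and (9) give $\|X_{k,1}\|_2^2\le CJ/L$. This type costs at most $C(\operatorname{tr}\tau+J/\gamma)$.

**Step 4: the rare type.** Take $X_k(z)=G_z$. We have $G_yG_y^*\preceq\tau_y$. By (6) and (9),
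$$\|G_y\|_2^2\le C\gamma^{-1/3}J,\qquad\|G_+-G_-\|_2^2\le4J.$$
This type costs at most $CJ/\gamma$.

**Step 5: the signed types.** By (9), $\|D_y\|\le3/2$. We have the identities
$$\psi_yA_y=\psi A_y+\delta_yA_y,\qquad \psi_yVA_y^*=(\psi+\delta_y-G_y)A_y^*.$$
With (6), (8) and Step 4, they give
$$\|\psi_yD_y\|_2^2\le CJ,\qquad\|\psi_yD_y^*\|_2^2\le C\gamma^{-1/3}J. \tag{11}$$

Take a singular value decomposition $D_y=\sum_i\sigma_iu_iv_i^*$. Let $\beta(i)$ be the least element of $\mathcal B$ that is at least $\sigma_i$. Then $\beta(i)^2\le4\sigma_i^2+\gamma$. For the type $k=(y,\beta)$, use one column for each $i$ with $\beta(i)=\beta$. That column is $\sqrt{\sigma_i/\beta}\,\psi_yu_i$ in $X_{k,1}$ and $\sqrt{\sigma_i/\beta}\,\psi_yv_i$ in $X_{k,0}$.

At $y$, the signed types contribute the following to (D1) and (D2), where the sums are over $k=(y,\beta)$:
$$\sum_k\beta_k(X_{k,1}X_{k,0}^*+X_{k,0}X_{k,1}^*)=\psi_y(D_y+D_y^*)\psi_y,$$
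$$\sum_k(X_{k,0}X_{k,0}^*+X_{k,1}X_{k,1}^*)\preceq2\tau_y.$$
Moreover,
$$\sum_k\beta_k^2\|X_{k,1}\|_2^2\le4\|\psi_yD_y\|_2^2+\gamma\operatorname{tr}\tau_y,\qquad
\sum_k\beta_k^2\|X_{k,0}\|_2^2\le4\|\psi_yD_y^*\|_2^2+\gamma\operatorname{tr}\tau_y.$$
By (11), these types cost at most $C(\operatorname{tr}\tau+J/\gamma)$.

Now (D1) is (10), and (D2) holds with constant $4+1+2=7$. $\square$

### 4.3 Many bits

The next lemma is a form of the standard entropy argument for random access codes [N].

**Lemma 8.** Let $0\preceq\rho_u\preceq\Sigma$ for $u\in\{\pm1\}^q$, with mean $\bar\rho$. Let $J_i$ be the value of $J$ for the pair $\mathbb E[\rho_u\mid u_i=\pm1]$. If $\gamma q\ge1$, then
$$\mathbb E_iJ_i/\gamma\le2\big(\operatorname{tr}\bar\rho+e^{-\gamma q}\operatorname{tr}\Sigma\big).$$

*Proof.* The case $\bar\rho=0$ is trivial, so by scaling assume $\operatorname{tr}\bar\rho=1$. Consider the state $\mathbb E_u|u\rangle\langle u|\otimes\rho_u$ on registers $\mathsf U,\mathsf Q$. With von Neumann entropy in nats, $J_i/2=\ln2-H(\mathsf U_i|\mathsf Q)$. Strong subadditivity gives $H(\mathsf U|\mathsf Q)\le\sum_iH(\mathsf U_i|\mathsf Q)$. Therefore
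$$\tfrac12\sum_iJ_i\le\mathbb E_u\operatorname{tr}(\rho_u\ln\rho_u)-\operatorname{tr}(\bar\rho\ln\bar\rho)\le\operatorname{tr}\bar\rho(\ln\Sigma-\ln\bar\rho)\le\ln\operatorname{tr}\Sigma.$$
The last two steps use operator monotonicity of the logarithm and nonnegativity of relative entropy. Finally, $\ln\operatorname{tr}\Sigma\le\gamma q+e^{-\gamma q}\operatorname{tr}\Sigma$. Divide by $\gamma q$. $\square$

**Lemma 9.** Let $U_1,\dots,U_t$ be disjoint sets of size $q$, where $\gamma q\ge1$. Let $0\preceq\rho_x\preceq\Sigma$ for $x\in\{\pm1\}^{U_1\cup\dots\cup U_t}$, with mean $\bar\rho$. Then the functions $\rho_e(\cdot)$, for $e\in U_1\times\dots\times U_t$, have decompositions of average cost at most
$$C_t\big(\operatorname{tr}\bar\rho+\gamma^{-2t}e^{-\gamma q}\operatorname{tr}\Sigma\big).$$

*Proof.* We induct on $t$, for all matrix dimensions at once. For $t=0$, take $X=\rho^{1/2}$.

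For $t\ge1$, write $x=(u,x')$ with $u\in\{\pm1\}^{U_1}$. For each $i\in U_1$ and each $x'$, apply Lemma 7 to $\tau_y=\mathbb E_u[\rho_{u,x'}\mid u_i=y]$. Record each type of the resulting decomposition in a PSD matrix of twice the dimension:
$$\rho^{i,k}_{x'}=YY^*,\qquad Y=\beta_k\begin{pmatrix}W_k(0)^{-1/2}X_{k,0}\\ W_k(1)^{-1/2}X_{k,1}\end{pmatrix}.$$
These matrices have three properties.

First, they determine the pieces linearly:
$$X_k(z)X_k(z)^*=P_k(z)\,\rho^{i,k}_{x'}\,P_k(z)^*,\qquad P_k(z)=\beta_k^{-1}\begin{pmatrix}W_k(0)^{1/2}I&\ zW_k(1)^{1/2}I\end{pmatrix}. \tag{12}$$
The matrix $P_k(z)$ does not depend on $x'$.

Second, $\sum_k\operatorname{tr}\rho^{i,k}_{x'}$ is the cost of the one-bit decomposition. Lemmas 7 and 8 give
$$\mathbb E_{i,x'}\sum_k\operatorname{tr}\rho^{i,k}_{x'}\le C\big(\operatorname{tr}\bar\rho+e^{-\gamma q}\operatorname{tr}\Sigma\big). \tag{13}$$

Third, summing (D2) over $y$ and using (4) gives $X_{k,0}X_{k,0}^*+X_{k,1}X_{k,1}^*\preceq14\Sigma$. A PSD $2\times2$ block matrix is at most twice its block diagonal. Hence
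$$\rho^{i,k}_{x'}\preceq\Sigma^k:=28\beta_k^2\begin{pmatrix}\Sigma/W_k(0)&0\\0&\Sigma/W_k(1)\end{pmatrix},\qquad\sum_k\operatorname{tr}\Sigma^k\le C\gamma^{-2}\operatorname{tr}\Sigma. \tag{14}$$

Apply the induction hypothesis to each function $x'\mapsto\rho^{i,k}_{x'}$. For $e'\in U_2\times\dots\times U_t$, it gives a decomposition $(Y_{\mathbf k'})$ of $\rho^{i,k}_{e'}(\cdot)$. For $e=(i,e')$, define
$$X_{(k,\mathbf k')}(z,z')=P_k(z)Y_{\mathbf k'}(z').$$
By (12), the one-bit relations (D1) and (D2) are linear in $\rho^{i,k}_{x'}$. Average them over $x'$ conditioned on $x'_{e'}=y'$, and substitute the relations for $(Y_{\mathbf k'})$. This gives (D1) for $\rho_e(y,y')$, and (D2) with constant $7\cdot7^{t-1}$.

The scalings in $P_k$ cancel the new amplitude and weight factors in the cost. So the new cost is exactly the sum over $k$ of the costs of the decompositions $(Y_{\mathbf k'})$. The induction hypothesis, (13) and (14) give the stated bound. $\square$

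### 4.4 Using the witness

Put $\Phi=\gamma^rL^{-s}$. For a fixed word $\mathbf k$, call a set $S\subseteq[t]$ *heavy* if $W_{\mathbf k}(S)>\Phi$.

**Lemma 10.** If $S$ and $S'$ are heavy, then $|S\triangle S'|<d$.

*Proof.* Let $T$ be the set of positions whose type is not coherent. Then
$$W_{\mathbf k}(S)=\gamma^{u(S)}L^{-|S\setminus T|},\qquad u(S)=|S|+\tfrac23|T\setminus S|.$$
The number $u(S)$ is a multiple of $1/3$, and $\gamma^{1/3}\le L^{-s}$. So every heavy set has $u(S)\le r$.

Suppose $|S\triangle S'|\ge d$ and $|S|\ge|S'|$. Then $|S|\ge r$, which forces $|S|=r$ and $T\subseteq S$. Heaviness now gives $|S\setminus T|<s$, so $|T|\ge r-s+1$. Also $|S'\setminus T|\ge|S'\setminus S|\ge d-r=s$. Therefore
$$u(S')\ge|S'\setminus T|+\tfrac23|T|\ge s+\tfrac23(r-s+1)>r,$$
because $r-s\in\{0,1\}$. This contradicts the heaviness of $S'$. $\square$

**Lemma 11.** If $\rho_e(\cdot)$ has a decomposition of cost $Z$, then every Hermitian $B$ satisfies
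$$|\operatorname{tr}(B\rho_e^\nu)|^2\le4\cdot14^t\,\Phi\,Z\,\operatorname{tr}(B^2\rho_e^\mu).$$

*Proof.* For each word define
$$\nu_{\mathbf k}(z)=\sum_y\nu(y)K_{\mathbf k}(y,z),\qquad\mu_{\mathbf k}(z)=\sum_y\mu(y)|K_{\mathbf k}(y,z)|.$$
Then $|\nu_{\mathbf k}|\le\mu_{\mathbf k}$, and $\mu_{\mathbf k}$ has total mass at most $1$ by (4). Also by (4), the sum $\sum_zK_{\mathbf k}(y,z)z^S$ depends only on the coordinates of $y$ in $S$. The witness property therefore gives
$$\sum_z\nu_{\mathbf k}(z)z^S=0\qquad\text{for }|S|<d. \tag{15}$$

Write $\|X\|_{\mathbf k}^2=\sum_z\mu_{\mathbf k}(z)\|X(z)\|_2^2$. Project $X_{\mathbf k}$ entrywise and orthogonally, in $L^2(\mu_{\mathbf k})$, onto the span of the monomials $z^S$ with $S$ heavy. Call the projection $H_{\mathbf k}$, and put $E_{\mathbf k}=X_{\mathbf k}-H_{\mathbf k}$.

The function $BH_{\mathbf k}$ is the projection of $BX_{\mathbf k}$, so $\|BH_{\mathbf k}\|_{\mathbf k}\le\|BX_{\mathbf k}\|_{\mathbf k}$. The projection approximates $X_{\mathbf k}$ at least as well as the sum of its heavy terms does. Hence
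$$\|E_{\mathbf k}\|_{\mathbf k}^2\le2^t\sum_{S\text{ not heavy}}\|X_{\mathbf k,S}\|_2^2\le2^t\Phi\sum_S\frac{\|X_{\mathbf k,S}\|_2^2}{W_{\mathbf k}(S)}. \tag{16}$$

By Lemma 10 and (15), $\sum_z\nu_{\mathbf k}(z)H_{\mathbf k}(z)H_{\mathbf k}(z)^*=0$. Use (D1) and the identity $XX^*=HH^*+XE^*+EH^*$ to obtain
$$|\operatorname{tr}(B\rho_e^\nu)|\le2\sum_{\mathbf k}\beta_{\mathbf k}\|BX_{\mathbf k}\|_{\mathbf k}\,\|E_{\mathbf k}\|_{\mathbf k}.$$
By (D2), $\sum_{\mathbf k}\|BX_{\mathbf k}\|_{\mathbf k}^2\le7^t\operatorname{tr}(B^2\rho_e^\mu)$. By (16), $\sum_{\mathbf k}\beta_{\mathbf k}^2\|E_{\mathbf k}\|_{\mathbf k}^2\le2^t\Phi Z$. Cauchy–Schwarz finishes the proof. $\square$

**Proof of Theorem 6.** Generate the uniform tuple $e$ by choosing random disjoint sets $U_1,\dots,U_t$ of size $q$, and then one random element of each. Given the sets, average $\rho$ over all other coordinates. This preserves (1) and the functions $\rho_e$.

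The hypothesis on $\gamma$ gives $\gamma q\ge1$ and $\gamma^{-2t}e^{-\gamma q}4^c\le1$. So Lemma 9 provides decompositions of average cost at most $2C_t$. Apply Lemma 11, then Cauchy–Schwarz over the random choices. $\square$

### 4.5 The lower bounds in Theorems 1(a) and 2

Suppose a $c$-qubit protocol with entanglement has constant advantage. Put
$$\gamma=(2c+2t\ln n)/q.$$
By Lemma 5, $\gamma=O(c/n)$. It suffices to show $\gamma=\Omega(\Gamma_d(N))$.

This is immediate if $\gamma>\gamma_0$ or $\gamma>N^{-1/(2r)}$, because $\Gamma_d(N)=O(N^{-1/(2r)})$. Otherwise Theorem 6 applies, since $\gamma\ge1/n$. Lemma 4 then gives
$$N\gamma^r=\Omega\big(\ln^s(1/\gamma)\big)=\Omega(\ln^sN),$$
as required. $\square$

## 5. Matching protocols

We use the pair measurement of Bar-Yossef, Jayram and Kerenidis [BJK], applied to a product state. The improved upper bound for odd $d$ comes from sampling the unpaired coordinate classically, at a higher rate.

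**Lemma 12.** Fix $d\ge2$ and $a\ge2$, and let $a\le N\le n$. There is a message of $O(n\Gamma_d(N))$ qubits, using no entanglement, with the following property. For any disjoint sets of size at most $d$ that Bob chooses, he learns the parity of $x$ on each set independently with probability $a/N$. This holds for every $x$, up to total variation error $1/10$.

*Proof.* Put $\gamma=a\Gamma_d(N)$ and $g=\gamma/\ln N$. If $\gamma>1/2$ or $\ln N<1$, then $N=O(1)$ and Alice can send all of $x$. Otherwise $g\le\gamma\le1/2$ and
$$g\ge g^s\gamma^{d-2s}=a^r/N\ge a/N.$$

Consider first an ideal protocol. Alice sends her bits on a public random set, which contains each index independently with probability $\gamma$. She also sends the state
$$\bigotimes_{i=1}^n\big(\sqrt{1-g}\,|0\rangle+\sqrt g\,x_i|1\rangle\big).$$
Bob splits each of his sets into pairs and at most one singleton. He measures the Hamming weight of each pair $\{i,j\}$. With probability $2g(1-g)\ge g$ the weight is one. The remaining state is then proportional to $x_i|10\rangle+x_j|01\rangle$, which reveals $x_ix_j$ exactly. He learns a singleton if it lies in the public set.

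These events are independent, and their probabilities do not depend on $x$. So each parity is learned with a known probability that is at least $g^s\gamma^{d-2s}\ge a/N$. Bob discards outcomes at random to make this probability exactly $a/N$.

In the real protocol, Alice aborts if the public set has more than $20\gamma n$ elements. She also replaces her state by its normalized projection onto Hamming weight at most $400gn$. By Markov's inequality, the first change causes error at most $1/20$, and the second causes trace distance at most $\sqrt{1/400}=1/20$.

The projected state lies in a space of dimension at most $g^{-400gn}(1+g)^n$. Since $g\ge1/N$, it needs $O(gn\ln N)=O(\gamma n)$ qubits. $\square$

**Upper bounds in Theorem 1.** For (a), use Lemma 12 with $a=2$. Bob learns each $\eta_j$ independently with probability $2/N$. Let $P_0,P_1$ be the distributions of these observations in the two cases. The sum of the two error probabilities of the maximum-likelihood test is
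$$\sum\min(P_0,P_1)\le\sum\sqrt{P_0P_1}=(1-2/m)^m\le e^{-2}.$$
The total error is at most $e^{-2}+1/10<1/3$.

For (b), Alice sends a public random sample of her bits at rate $(2/N)^{1/t}$, aborting if it exceeds ten times its mean size. Each edge is fully sampled with probability $2/N$, so the same test applies. $\square$

**Upper bound in Theorem 2.** As in [DM, BDKV], we sample monomials of a sign-representing polynomial. Write it as $P(y)=\sum_{|S|\le d}P_Sy^S$, normalized so that $\sum|P_S|=1$. Let $\delta=\min fP>0$ and $a=10/\delta^2$. If $m<a$, Alice sends $x$.

Otherwise use Lemma 12 with $N=m$. For each edge, Bob independently picks $S$ with probability $|P_S|$ and tries to learn $(x_{e_j})^S$. He records the vote $w_j\operatorname{sign}(P_S)(x_{e_j})^S$ on success, and $0$ on failure.

The sum of the votes has variance at most $a$. Its mean has sign $(-1)^b$ and magnitude at least $a\delta$. By Chebyshev's inequality, the sum has the wrong sign or vanishes with probability at most $1/10$. The total error is at most $1/5$. $\square$

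## 6. The perfect version

We prove Theorem 3. Let $m=n/t\ge10$ and $t/(2n)<p\le1/2$. Independent noise flips an even number of labels with probability at least $1/2$. So conditioning on this event at most doubles any probability.

**Upper bound.** If $pm\ge3$, use Lemma 12 with $N=pm$ and $a=3$. Bob reports noise exactly when he sees a flipped label. His error is at most $2e^{-3}+1/10<1/3$.

**Lower bound.** Take a protocol with success probability at least $2/3$. Let $a_k$ be its acceptance probability when a uniformly random set of exactly $k$ labels is flipped. By the Markov and Hoeffding inequalities, the number of flips exceeds $\min(16pm,0.9m)$ with probability at most
$$2\big(1/16+e^{-0.32m}\big)<1/4.$$
The advantage is at least $1/3$. Hence some even $k=2m_0$, with $0<k\le\min(16pm,0.9m)$, satisfies $|a_k-a_0|\ge1/12$.

Put $s=\lfloor t/2\rfloor$. Consider the parity problem with rates $(0,1)$ and $m_0$ edges on
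$$n_0=m_0t+s(m-k)$$
coordinates. We embed it in the perfect problem by doubling.

Alice writes two copies of her string, followed by $(t-2s)(m-k)$ coordinates equal to $+1$. The total length is $n$.

Bob uses both copies of each of his edges, with the original label. He divides the $s(m-k)$ unmatched coordinates into groups of size $s$. The two copies of a group, together with one padding coordinate if $t$ is odd, form an edge of parity $+1$. He labels it $+1$.

This is a perfect hypermatching with either $0$ or $k$ flipped labels. The players apply a public random permutation and a public random sign mask. Bob adjusts the labels for the mask and shuffles his edges. The result has exactly the distribution defining $a_0$ or $a_k$. So they obtain advantage at least $1/12$ on the smaller problem.

Since $s(m-k)\ge(t/3)(m/10)=n/30$, we have $n/30\le n_0\le n$ and $m_0t\le\frac{29}{30}n_0$. The smaller problem has $N=m_0\le8pm$. Apply the lower bounds of Theorem 1 with $8pm$ in place of $N$, as permitted by the remark after Lemma 4. They give $\Omega(n\Gamma_t(pn))$ qubits for fixed $t$ and $pm\ge3$. They also give $\Omega(n^{1-1/t}p^{-1/t})$ classical bits, uniformly for $t\le n/10$. $\square$

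## References

[AD] S. Arunachalam and J. F. Doriguello. Matrix hypercontractivity, streaming algorithms and LDCs: the large alphabet case. *ACM Trans. Comput. Theory* 16(4), 2024. arXiv:2109.02600.

[BDKV] M. Bun, J. F. Doriguello, J. Kallaugher and N. Voronova. Characterizing quantum advantage for generalizations of the Boolean Hidden Matching problem. arXiv:2610.06789, 2026.

[BJK] Z. Bar-Yossef, T. S. Jayram and I. Kerenidis. Exponential separation of quantum and classical one-way communication complexity. STOC 2004.

[DM] J. F. Doriguello and A. Montanaro. Exponential quantum communication reductions from generalizations of the Boolean Hidden Matching problem. TQC 2020. arXiv:2001.05553.

[GKKRW] D. Gavinsky, J. Kempe, I. Kerenidis, R. Raz and R. de Wolf. Exponential separations for one-way quantum communication complexity, with applications to cryptography. STOC 2007.

[KMTWZ] M. Kapralov, A. Musipatla, J. Tardos, D. P. Woodruff and S. Zhou. Noisy Boolean Hidden Matching with applications. ITCS 2022. arXiv:2107.02578.

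[N] A. Nayak. Optimal lower bounds for quantum automata and random access codes. FOCS 1999.

[NS] M. Nussbaum and A. Szkoła. The Chernoff lower bound for symmetric quantum hypothesis testing. *Ann. Statist.* 37(2), 2009.

[O] R. O'Donnell. *Analysis of Boolean Functions.* Cambridge University Press, 2014.

[SWY] Y. Shi, X. Wu and W. Yu. Limits of quantum one-way communication by matrix hypercontractive inequality. Manuscript, 2012, revised 2015.

[VY] E. Verbin and W. Yu. The streaming complexity of cycle counting, sorting by reversals, and other problems. SODA 2011.
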